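# A classification-free proof of the Chen–Zheng theorem on Strominger space forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Zheng proved that a compact Hermitian surface whose Strominger (Bismut) connection has pointwise constant holomorphic sectional curvature is either Kähler or, up to a finite cover, an isosceles Hopf surface with an admissible metric. Their proof rests on the classification of compact self-dual Hermitian surfaces. We give a short proof that uses no classification or uniformization theorem. We show that one trace-free 2×2 matrix built from the Lee form vanishes, and then integrate that equation.

## 1. Introduction

Manifolds are connected. Let $H^s$ denote the holomorphic sectional curvature of the Strominger connection, and let $g_0$ be the Euclidean metric on $\mathbb C^2$. For a symmetric complex matrix $A$ with $A\bar A<\frac14I$, put
$$\xi_A=|z|^2+{}^tzAz+\overline{{}^tzAz}.$$
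Let $D=\operatorname{diag}(a_1,a_2)$ with $0<|a_1|=|a_2|<1$. The quotient $(\mathbb C^2\setminus\{0\})/\langle D\rangle$ is an *isosceles Hopf surface*. If $DAD=|a_1|^2A$, the constant multiples of $g_0/\xi_A$ descend to it and are called *admissible metrics*.

**Theorem** (Chen–Zheng [CZ1, Theorem 1]). *Let $(M,g)$ be a compact Hermitian surface with $H^s=f$ for a function $f$ on $M$. Then one of the following holds.*

1. *$g$ is Kähler. Hence $f$ is constant by Schur's lemma, and $M$ is a complex space form.*
2. *$(M,g)$ is finitely covered by an isosceles Hopf surface with an admissible metric. If $\pi_1(M)$ is cyclic, then $(M,g)$ is itself such a surface.*

The finite cover is not mentioned in [CZ1], but it is necessary, as the quotient of $g_0/|z|^2$ by $\langle\frac12I,-I\rangle$ shows. The later papers [CZ2, CL] allow for it.

**Previous proofs.** Chen and Zheng first show that $g$ is self-dual. They then invoke the classification of compact self-dual Hermitian surfaces, which is the main theorem of Apostolov, Davidov and Muškarov [ADM]. Finally they compute the conformal variation of the Strominger curvature and treat the three resulting families separately. Chen and Nie [CN] extended the theorem to other canonical connections by the same method.

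For locally conformally Kähler metrics, in any dimension, there is a second approach. It is due to Chen–Zheng [CZ2] and Chen–Li [CL], following Huang–Wan [HW]. It assumes that the Lee form is closed, and it uses the classification of compact Bochner–Kähler manifolds and the Kamishima–Fried uniformization. I know of no earlier proof of the full theorem that avoids [ADM].

**What is new.** The proof below replaces both the classification and the subsequent analysis of its three families. Write $d\omega=\theta\wedge\omega$, where $\omega$ is the fundamental form, and let $\alpha=\theta^{1,0}$. Define
$$B=(\partial\bar\alpha-\alpha\wedge\bar\alpha)_0,$$
where the subscript denotes the trace-free part of a $(1,1)$-form. After the local identities of §2, there are three steps.

* If $M$ has a nonzero holomorphic 2-form, one integration by parts gives $B=0$ (§3). This is the main new idea.
* If it has none, then $b^-\le b^+\le1$, and Hodge theory and the Gauss–Bonnet formula give $B=0$ (§4).
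* If $B=0$ and $g$ is not Kähler, then $g=g_0/q$ for a quadratic form $q$, and the divergence theorem shows that $q$ is positive definite (§5).

Beyond basic differential geometry and linear elliptic theory, we quote only the standard facts (F1)–(F4) stated in §4. In particular, we do not use the Enriques–Kodaira classification, the Miyaoka–Yau inequality, twistor theory, or the solution of the Yamabe problem.

**Borrowed ideas.** Self-duality (Lemma 2) was observed in [CZ1]; we give a short new argument for it. The computation in §3 is modelled on the Bochner–Pestov identity for Killing tensors [PS]. Integral formulas for Chern numbers are a classical tool in this subject [BG, ADM]. In §4 we also use Gauduchon's observation on the trace of a harmonic self-dual form [Ga2], and Gursky's device of modifying the scalar curvature by $|W^+|$ [Gu].

## 2. Local identities

Let $\nabla$, $T$ and $R$ be the Chern connection, its torsion and its curvature. Components refer to an arbitrary unitary frame $(e_1,e_2)$ of $T^{1,0}M$:
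$$R_{i\bar jk\bar l}=g(R(e_i,\bar e_j)e_k,\bar e_l)=\overline{R_{j\bar il\bar k}},\qquad \sigma_{ij}=(\nabla_{e_i}\bar\alpha)(\bar e_j)=\partial\bar\alpha(e_i,\bar e_j).$$
The matrix of $B$ is the trace-free part of $(\sigma_{ij}-\alpha_i\bar\alpha_j)$. We write it as
$$(B_{i\bar j})=\begin{pmatrix}-x&y\\ z&x\end{pmatrix}.$$

The torsion has no mixed part, and on a surface $T(X,Y)=\alpha(X)Y-\alpha(Y)X$ for $X,Y$ of type $(1,0)$. The two Bianchi identities therefore read
$$R_{i\bar jk\bar l}-R_{i\bar lk\bar j}=\sigma_{il}\delta_{kj}-\sigma_{ij}\delta_{kl},\tag{1}$$
$$(\nabla_{\bar2}+\bar\alpha_2)R_{i\bar1k\bar l}=(\nabla_{\bar1}+\bar\alpha_1)R_{i\bar2k\bar l}.\tag{2}$$

Put $T_X=T(X,\cdot)$. On $T^{1,0}M$ the Strominger connection is given by $\nabla^s_X=\nabla_X-T_X$ and $\nabla^s_{\bar X}=\nabla_{\bar X}+T_X^*$. Hence
$$R^s(X,\bar X)=R(X,\bar X)+(\nabla_{\bar X}T)_X+\big((\nabla_{\bar X}T)_X\big)^*-[T_X,T_X^*].$$
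Since $T$ is skew-symmetric, it follows that
$$H^s(e_1)=R_{1\bar11\bar1}-|T_{e_1}^*e_1|^2=R_{1\bar11\bar1}-|\alpha_2|^2.$$
With $c=f+|\alpha_1|^2+|\alpha_2|^2$, the hypothesis $H^s=f$ thus becomes
$$R(X,\bar X,X,\bar X)=\big(c|X|^2-|\alpha(X)|^2\big)|X|^2.\tag{3}$$
We assume this from now on.

**Lemma 1.** *In every unitary frame,*
$$R_{1\bar21\bar2}=0,\qquad 2R_{1\bar11\bar2}=y,\qquad 2R_{2\bar21\bar2}=\bar z,\qquad R_{2\bar22\bar2}-2R_{2\bar21\bar1}=x+\bar\sigma_{22}.$$

*Proof.* Put $X=e_1+te_2$ in (3). The coefficients of $\bar t^2$, $\bar t$ and $|t|^2$ give
$$R_{1\bar21\bar2}=0,\qquad R_{1\bar11\bar2}+R_{1\bar21\bar1}=-\alpha_1\bar\alpha_2,$$
$$R_{2\bar21\bar1}+R_{2\bar11\bar2}+R_{1\bar22\bar1}+R_{1\bar12\bar2}=2c-|\alpha_1|^2-|\alpha_2|^2.\tag{4}$$
By (1), $R_{1\bar11\bar2}-R_{1\bar21\bar1}=\sigma_{12}$, which gives the second formula. Exchanging $e_1,e_2$ and conjugating gives the third.

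Let $r=R_{2\bar21\bar1}$, a real number. By (1) and conjugation, the four terms on the left of (4) are
$$r,\qquad r+\sigma_{22},\qquad r+\bar\sigma_{22},\qquad r+\bar\sigma_{22}-\sigma_{11}.$$
Subtract (4) from $2R_{2\bar22\bar2}=2c-2|\alpha_2|^2$. Since $2x=\sigma_{22}-\sigma_{11}+|\alpha_1|^2-|\alpha_2|^2$, this gives the last formula. ∎

**Lemma 2.** *The anti-self-dual Weyl tensor $W^-$ vanishes.*

*Proof.* The Levi-Civita and Chern connections differ by a $U(2)$-equivariant linear expression in $\theta$. Their curvatures therefore differ by an equivariant linear expression in the 2-tensors $\nabla\theta$ and $\theta\otimes\theta$.

Under $(e_1,e_2)\mapsto(e^{it}e_1,e^{-it}e_2)$, the component $1\bar21\bar2$ has weight 4, whereas the components of a 2-tensor have weight at most 2. So the two curvatures have the same $1\bar21\bar2$ component, and it is zero by Lemma 1.

The null vectors of $\Lambda^-\otimes\mathbb C\cong\mathfrak{sl}_2(\mathbb C)$ are the nilpotent matrices, that is, the multiples of the bivectors $e_1\wedge\bar e_2$. Thus the trace-free quadratic form $W^-$ vanishes on the null cone, and so it is zero. ∎

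**Lemma 3.** *If $h=Fg$ is Kähler on an open set, with Ricci form $\rho$, then*
$$\rho_0=iB=-F^{-1}(i\partial\bar\partial F)_0.$$

*Proof.* Here $\alpha=-\partial\log F$. This gives the second equality, and in particular $\bar z=y$. A conformal change alters the Chern curvature endomorphism only by a multiple of the identity. Hence
$$\operatorname{Ric}^h(e_1,\bar e_2)=R_{1\bar11\bar2}+R_{2\bar21\bar2}=y.$$
This holds in every unitary frame, so $\rho_0=iB$. ∎

## 3. Surfaces with a holomorphic 2-form

**Proposition 4.** *If $M$ has a holomorphic 2-form $\Omega\not\equiv0$, then $B=0$.*

*Proof.* Regard components of tensors as functions on the unitary frame bundle $P$. Let $L$ be the complex vector field on $P$ whose value at $(e_1,e_2)$ is the Chern-horizontal lift of $e_2$. On components of tensors, $L$ and $\bar L$ act as $\nabla_2$ and $\nabla_{\bar 2}$. Put $a=\alpha_2$, so that $L\bar a=\sigma_{22}$.

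Give $P$ the measure formed from $dV_g$ and Haar measure on the fibres. Then
$$\int_P(\bar L+\bar a)\Phi=0\qquad\text{for all }\Phi\in C^\infty(P).\tag{5}$$
Indeed, the formula for $T$ gives $\operatorname{div}X=\sum_i\nabla_iX^i+\alpha(X)$ for a $(1,0)$-field $X$. Apply the divergence theorem to the fibre integral $X=\int\bar\Phi\,e_2$, and conjugate.

*Step 1: a commutator.* By (2) and Lemma 1, $(\bar L+\bar a)y=0$. Also $\bar L\Omega_{12}=0$. Set
$$\psi=y^3\Omega_{12},\qquad \phi=(L+5a)\psi,\qquad E=(\bar L+3\bar a)\phi.$$
Then $(\bar L+3\bar a)\psi=0$, and so
$$E=[\bar L+3\bar a,\,L+5a]\psi=(5\bar\sigma_{22}-3\sigma_{22})\psi-[L,\bar L]\psi.$$
The Ricci identity gives
$$[L,\bar L]y=(R_{2\bar22\bar2}-R_{2\bar21\bar1})y-2xR_{2\bar21\bar2},$$
$$[L,\bar L]\Omega_{12}=-(R_{2\bar22\bar2}+R_{2\bar21\bar1})\Omega_{12}.$$
By Lemma 1 it follows that
$$[L,\bar L]\psi=2(x+\bar\sigma_{22})\psi-3x\bar zy^2\Omega_{12}.$$
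The exponent 3 in $\psi$ was chosen so that the unknown function $f$ cancels here.

Lemma 1 also shows that $x+\bar\sigma_{22}$ is real, so $\bar\sigma_{22}-\sigma_{22}=\bar x-x$. Therefore
$$E=\big((3\bar x-5x)y+3x\bar z\big)\,y^2\,\Omega_{12}.\tag{6}$$

*Step 2: integration by parts.* Let $u=|\psi|^2+\varepsilon$ with $0<\varepsilon\le1$. The definitions give
$$\bar L(\bar\psi\phi)=|\phi|^2+\bar\psi E-8\bar a\bar\psi\phi,\qquad \bar Lu=\psi\bar\phi-8\bar a|\psi|^2.$$
Hence
$$(\bar L+\bar a)\big(u^{-7/8}\bar\psi\phi\big)=u^{-7/8}\Big[\tfrac18|\phi|^2+\bar\psi E+\frac{7\varepsilon}{8u}\big(|\phi|^2-8\bar a\bar\psi\phi\big)\Big].\tag{7}$$

The term $u^{-7/8}\bar\psi E$ integrates to zero over each fibre. To see this, note that $|\Omega_{12}|$ is constant on the fibre, so by (6) the term is an odd function of the matrix $B$. A trace-free $2\times2$ matrix is unitarily conjugate to its negative, because the two have the same eigenvalues and norm, and hence a common triangular form. The invariance of Haar measure now gives the claim.

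Next, $\operatorname{Re}(|\phi|^2-8\bar a\bar\psi\phi)\ge-16|a|^2u$, and $\varepsilon u^{-7/8}\le\varepsilon^{1/8}$. So (5) and (7) give
$$\frac18\int_Pu^{-7/8}|\phi|^2\le14\,\varepsilon^{1/8}\int_P|a|^2.$$
The function $u$ is bounded above independently of $\varepsilon$. Letting $\varepsilon\to0$ gives $\phi=0$, and hence $E=0$.

*Step 3: linear algebra.* Suppose that $\Omega\ne0$ and $B\ne0$ at some point. Choose a frame there with $z=0$. By (6), either $x=0$ or $y=0$, so $B$ is nilpotent or diagonal. In another unitary frame we then have, respectively,
$$B=x\begin{pmatrix}-1&1\\-1&1\end{pmatrix}\qquad\text{or}\qquad B=x\begin{pmatrix}-1&1\\1&1\end{pmatrix},\qquad x\ne0.$$
In these frames $E=0$ reads $5x^2=0$ or $5x^2=6|x|^2$, and both are impossible. Thus $B=0$ on the dense set $\{\Omega\ne0\}$, and so everywhere. ∎

## 4. Surfaces without a holomorphic 2-form

For a metric $h$ conformal to $g$, let $s$ be its scalar curvature, $\omega_h$ its fundamental form and $\theta_h$ its Lee form. Inner products are extended complex bilinearly, and $|\omega_h|^2=2$.

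Put $w=\sqrt{24}\,|W^+|$, where $|W^+|^2$ is the sum of the squared eigenvalues of $W^+$ on $\Lambda^+$. Since $W^+$ is trace-free, its eigenvalues lie in $[-w/6,w/6]$. If one of them equals $w/6$, the other two equal $-w/12$.

We use the following standard facts.

**(F1)** [Be] Since $W^-=0$, the formulas for the signature $\tau$ and the Euler characteristic $\chi$ give
$$12\pi^2\tau=\int|W^+|^2,\qquad 8\pi^2(3\tau-\chi)=\int\Big(\frac{w^2-s^2}{24}+\frac12|\operatorname{Ric}_0|^2\Big).$$

**(F2)** [Be, Gu] A closed self-dual form $\eta$ satisfies $(\nabla^h)^*\nabla^h\eta=2W^+\eta-\frac s3\eta$, where $\nabla^h$ is the Levi-Civita connection.

**(F3)** [Bo, AG] On any Hermitian surface and for any $(2,0)$-form $\zeta$, one has the local identities
$$W^+(\zeta,\zeta)=0,\qquad W^+(\omega_h,\zeta)=k\langle d\theta_h,\zeta\rangle,\qquad s=3W^+(\omega_h,\omega_h)+\tfrac32|\theta_h|^2+3d^*\theta_h,$$
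where $k\neq0$ is a universal constant.

**(F4)** [Ga1] The real solutions $\mu$ of the linear equation $\partial\bar\partial(\mu\omega)=0$ on $M$ are the constant multiples of one positive function $G$.

Integrating the last identity in (F3) gives, for every $h$,
$$\int(s+w)\ge\frac32\int|\theta_h|^2.\tag{8}$$
Note also that $d\theta\wedge\omega=d^2\omega=0$. By Stokes' theorem, an exact real 2-form that is self-dual or anti-self-dual vanishes.

**Proposition 5.** *If $M$ has no nonzero holomorphic 2-form, then $B=0$.*

*Proof.* Write a closed real self-dual form as $\eta=\mu\omega+\zeta+\bar\zeta$, with $\zeta$ of type $(2,0)$. Then $\partial(\mu\omega)+\bar\partial\zeta=0$, so $\mu$ is a constant multiple of $G$ by (F4). If $\mu=0$, then $\zeta$ is holomorphic, and so $\eta=0$. Thus $b^+\le1$. By (F1), $\tau=b^+-b^-\ge0$, with equality exactly when $W^+=0$. This leaves three cases.

*Case 1: $b^+=b^-=0$.* Here $W^+=0$. By (F3), $d\theta$ is anti-self-dual, hence zero. So $g$ is locally conformal to Kähler metrics. These are unique up to scale, and scalar-flat by (F3). Their Ricci forms patch to a closed anti-self-dual form, which vanishes because $b^-=0$. Lemma 3 gives $B=0$.

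In the other two cases there is a closed form $\eta=G\omega+\zeta+\bar\zeta$, and it vanishes nowhere. Fix $h=Fg$ so that $|\eta|_h^2=2$. Pairing (F2) with $\eta$ gives
$$s=3W^+(\eta,\eta)-\tfrac32|\nabla^h\eta|^2\le w-\tfrac32|\nabla^h\eta|^2.\tag{9}$$

*Case 2: $b^+=b^-=1$.* Here $w=0$, so (8) and (9) show that $h$ is Kähler and scalar-flat. Its Ricci form $\rho$ is closed and anti-self-dual. By Lemma 3 (compare [CL, §4]),
$$\int F\rho\wedge\rho=-\int i\partial\bar\partial F\wedge\rho=0.$$
Hence $\rho=0$ and $B=0$.

*Case 3: $b^+=1$, $b^-=0$.* We first check that $b_1=0$. Let $\beta$ be a closed real 1-form, and put $\beta^c=i(\beta^{0,1}-\beta^{1,0})$. Then $d\beta^c$ has type $(1,1)$, and
$$\int G\,d\beta^c\wedge\omega=\int d\beta^c\wedge\eta=0.$$
By (F4) and the Fredholm alternative for $v\mapsto i\partial\bar\partial v\wedge\omega$, we can add an exact form $dv$ to $\beta$ so that $d\beta^c\wedge\omega=0$. Then $d\beta^c$ is anti-self-dual, hence zero.

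The closed semipositive $(1,1)$-form $\beta\wedge\beta^c$ has square zero. It is therefore exact, because the intersection form is definite. So
$$0=\int\beta\wedge\beta^c\wedge\eta=\int\beta\wedge\beta^c\wedge G\omega,$$
which forces $\beta=0$. Thus $b_1=0$ and $\chi=3=3\tau$.

For $t\in[-1,1]$, let $\lambda(t)$ be the lowest eigenvalue of $6d^*d+s-tw$ on $(M,h)$. It is continuous in $t$. Let $v_t>0$ be a corresponding eigenfunction. Since $w$ is Lipschitz, $v_t$ is $C^2$, so (F1) and (8) hold for $h_t=v_t^2h$ by approximation. The conformal transformation law for scalar curvature gives
$$s_{h_t}-t\,w_{h_t}=\lambda(t)\,v_t^{-2}.$$
At the two endpoints we have the following.

* By (8) applied to $h_{-1}$, we have $\lambda(-1)\ge0$. Equality forces the Lee form of $h_{-1}$ to vanish, so that $h_{-1}$ is smooth and Kähler.
* By (9) and the test function $1$, we have $\lambda(1)\le0$. Equality forces $\nabla^h\eta=0$ and $v_1$ constant.

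Choose $t$ with $\lambda(t)=0$. For the metric $h_t$, (F1) gives
$$0=\int\Big(\frac{1-t^2}{24}\,w^2+\frac12|\operatorname{Ric}_0|^2\Big).$$
Since $\tau=1$, we have $w\not\equiv0$. Hence $t=\pm1$ and $h_t$ is Einstein.

If $t=-1$, then $h_t$ is Kähler. If $t=1$, then $h$ is Einstein, $s=w$ is a positive constant, and $W^+\eta=\frac s6\eta$ by (F2). Therefore
$$W^+=\tfrac s8\,\eta\otimes\eta-\tfrac s{12}\operatorname{Id}.$$
Now (F3) gives $0=W^+(\zeta,\zeta)=\frac s8|\zeta|^4$. So $\eta=\omega_h$, and $h$ is Kähler.

In either case $g$ is conformal to a Kähler–Einstein metric, and Lemma 3 gives $B=0$. ∎

## 5. Proof of the theorem

By Propositions 4 and 5, $B=0$. Thus $(d\theta)^{1,1}=2\operatorname{Re}(\partial\bar\alpha-\alpha\wedge\bar\alpha)$ is a multiple of $\omega$. So $d\theta$ is self-dual, hence zero.

On the universal cover $\widetilde M$, write $\theta=-d\log F$. Then $h=Fg$ is Kähler. Each deck transformation $\gamma$ satisfies $\gamma^*F=r_\gamma^2F$ and $\gamma^*h=r_\gamma^2h$ for a constant $r_\gamma>0$. By Lemma 3, $h$ is Einstein and
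$$i\partial\bar\partial F=m\,\omega_h$$
for some function $m$. Applying $d$ shows that $m$ is constant.

If every $r_\gamma$ equals $1$, then $F$ descends to $M$. The maximum principle gives $m=0$ and $F$ constant. So $g$ is Kähler, which is alternative 1.

Otherwise fix $\gamma_0$ with $r=r_{\gamma_0}<1$, choosing a generator if $\pi_1(M)$ is cyclic. The constant scalar curvature of $h$ is rescaled by $\gamma_0$, so it is zero. Thus $h$ is Ricci-flat, $W^+=0$ by (F3), and $W^-=0$ by Lemma 2. So $h$ is flat.

There is therefore a holomorphic local isometry $z:(\widetilde M,h)\to(\mathbb C^2,g_0)$. It satisfies $z\circ\gamma=\hat\gamma\circ z$, where $\hat\gamma$ is affine with linear part in $r_\gamma U(2)$.

*The function $F$ is a quadratic form.* In the local coordinates $z$ we have $F_{i\bar j}=m\delta_{ij}$, so the second derivatives $F_{ij}$ are holomorphic. Since $F$ and $h$ scale by the same factor, the subharmonic function $\sum|F_{ij}|^2$ is invariant under deck transformations. It attains its maximum, so it is constant. Taking its Laplacian gives $F_{ijk}=0$. Hence $F=q\circ z$ for a real polynomial $q$ of degree at most two, and
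$$q\circ\hat\gamma=r_\gamma^2\,q.\tag{10}$$

Move the origin to the fixed point of the contraction $\hat\gamma_0$. After a unitary change of coordinates, $\hat\gamma_0=D=\operatorname{diag}(a_1,a_2)$ with $|a_1|=|a_2|=r$. Then (10) gives $q(0)=0$ and $dq(0)=0$. So $q$ is a real quadratic form.

*The form $q$ is nondegenerate.* Its kernel $V$ is its set of critical points, so every $\hat\gamma$ preserves $V$ by (10). Let $\operatorname{pr}_V$ be the orthogonal projection onto $V$. The vector field $X(p)=p-\operatorname{pr}_V(p)$ is invariant under every similarity preserving $V$, so it induces a vector field on $M$. Since $Xq=2q$ and $dV_g=q^{-2}dV_{g_0}$,
$$\operatorname{div}_gX=(4-\dim_{\mathbb R}V)-4=-\dim_{\mathbb R}V.$$
The divergence theorem gives $V=0$. In particular, every $\hat\gamma$ is linear.

*The form $q$ is positive definite, and $\widetilde M=\mathbb C^2\setminus\{0\}$.* The function $|z|^2/F$ now descends to $M$. So $q(p)\ge\delta|p|^2$ on the image $N$ of $z$, for some $\delta>0$.

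The map $z:(\widetilde M,g)\to(\{q>0\},g_0/q)$ is a local isometry from a complete manifold. Hence $N$ is a component of $\{q>0\}$, and $z$ is a covering of $N$. The lower bound on $q$ shows that the open set $N$ is also closed in $\mathbb C^2\setminus\{0\}$. Therefore $N=\mathbb C^2\setminus\{0\}$. This set is simply connected, so $z$ is a biholomorphism onto it.

Since $q$ is positive definite and $q_{i\bar j}=m\delta_{ij}$, we have $m>0$ and $q=m\,\xi_A$ for a symmetric matrix $A$. Positivity means that $2|{}^tzAz|<|z|^2$ for $z\neq0$. By Takagi's diagonalization of symmetric matrices, this is the condition $A\bar A<\frac14I$. Equation (10) for $\gamma_0$ gives $DAD=r^2A$.

Thus $g=g_0/(m\,\xi_A)$ is an admissible metric on $(\mathbb C^2\setminus\{0\})/\langle D\rangle$. This surface covers $M$, and the covering is finite because the surface is compact. It equals $M$ when $\gamma_0$ generates $\pi_1(M)$. This is alternative 2. ∎
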